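\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{nota}{Remark}

\newcommand{\re}{\mathbb R}
\newcommand{\oM}{\overline M}
\newcommand{\og}{\overline g}
\newcommand{\ona}{\overline\nabla}
\newcommand{\Hp}{H_\psi}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}

\title{Generic graphs produce type I singularities in the mean curvature flow associated to a density, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mean curvature flow associated to a density which vanishes like $r^b$, $b>0$, along an axis of arbitrary dimension. We find an open and dense set of graphs over the axis whose singularities are all of type I, with cylinders as blow-ups. This set contains almost every member of each increasing family of graphs, and generically there is a single singular point. No hypothesis is made on convexity, entropy or dimension. When $b$ is an integer, this proves Huisken's genericity conjecture at the first singular time, within the class of hypersurfaces $|y|=u(x)$, in every dimension.
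\end{abstract}

\section{Introduction}

Let $M$ be a hypersurface with unit normal $N$ in a Riemannian manifold $(\oM,\og)$. Our conventions for the Weingarten map, the second fundamental form and the mean curvature are $AX=-\ona_XN$, $h(X,Y)=\langle AX,Y\rangle$ and $H=\tr A$. If volumes in $\oM$ are weighted by a density $e^\psi$, the first variation of area is governed by $\Hp=H-\langle\ona\psi,N\rangle$. The corresponding flow
\begin{equation}\label{flow}
\frac{\partial F}{\partial t}=\Hp N
\end{equation}
is the \emph{mean curvature flow with density} ($\psi$MCF). For constant $\psi$ it is the mean curvature flow (MCF). For general $\psi$ it describes the MCF of hypersurfaces with symmetries, $e^\psi$ being the volume of the orbits (cf. \cite{Sm96,MV}).

Huisken \cite{Hu90} proved that mean convex surfaces of revolution pinch with type I singularities, and Altschuler, Angenent and Giga \cite{AAG} analysed the pinching without mean convexity. Miquel and Vi\~nado-Lereu \cite{MV} introduced type I singularities for the $\psi$MCF. They proved that curves with $\Hp\ge0$ which are graphs over a geodesic, along which $\psi\sim b\ln r$, produce only such singularities, and they identified the blow-up when $b$ is an integer. In all these works the axis has dimension one.

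An axis of higher dimension allows new phenomena. Among the hypersurfaces $|y|=u(x)$, $x\in\re^n$, there are non-cylindrical shrinkers (due to Angenent, Ilmanen and Vel\'azquez, see \cite{Il2}). There are also type II singularities modelled on minimal cones \cite{Ve,GS}, some with bounded mean curvature \cite{St}. So the natural question is whether type I cylindrical pinching is \emph{generic}.

This is an instance of a conjecture of Huisken \cite[Problem 8]{Il1}: a generic MCF has only spherical and cylindrical singularities. Mean convex flows have this property \cite{Wh}. Following the work of Colding and Minicozzi \cite{CM}, the conjecture was proved in $\re^3$ \cite{CCMS,CCS,BK}, and in $\re^4$, $\re^5$, $\re^6$ under entropy bounds \cite{CMS}. In \cite{Qu} the singularities modelled on minimizing quadratic cones are shown to be non-generic. Once all the singularities are known to be cylindrical, they can be made nondegenerate \cite{SX,Sz,DHS}. Here we answer the question for graphs, in every dimension and for every real $b>0$.

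Our setting is the following. The axis is a closed connected Riemannian manifold $(S,g)$ of dimension $n\ge1$, and
\begin{equation}\label{setting}
\oM=\,]0,r_0[\,\times S,\qquad \og=dr^2+g,\qquad \psi(r)=b\ln r+\chi(r),\qquad \psi'>0,
\end{equation}
where $0<r_0\le\infty$, $b>0$, and $\chi$ is smooth and even on $]-r_0,r_0[$. For graphs $r=u(x,t)$, with $D$ the covariant derivative of $S$, the flow \eqref{flow} becomes
\begin{equation}\label{pde}
u_t=a^{ij}D_{ij}u-\psi'(u),\qquad a^{ij}=g^{ij}-\frac{D^iu\,D^ju}{1+|Du|^2}.
\end{equation}
Let $\cU$ be the set of smooth functions $u_0:S\to\,]0,r_0[$, with the $C^\infty$ topology. Each $u_0\in\cU$ gives a solution on a maximal interval $[0,T[$, with $T<\infty$ and $\min u(\cdot,t)\to0$ as $t\to T$. Its \emph{pinching set} is
$$Z=\{x\in S;\ \liminf_{t\to T}u(x,t)=0\}.$$
We shall prove the following

\begin{teor}\label{main}
Let $(\oM,\og,\psi)$ satisfy \eqref{setting}. There is an open and dense set $\cG\subset\cU$ with these properties.
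\begin{enumerate}
\item If $u_0\in\cG$, the flow is of type I, and
\begin{equation}\label{half}
\lim_{t\to T}\,(T-t)\max_{M_t}\Big(|A|^2+\frac1b\langle\ona\psi,N\rangle^2\Big)=\frac12 .
\end{equation}
Uniformly as $u(x,t)\to0$, one has
\begin{equation}\label{ode}
|Du|\to0,\qquad u\,|D^2u|\to0,\qquad u\,u_t\to-b .
\end{equation}
At every point of $Z$, the blow-ups of $M_t$ by the factor $(T-t)^{-1/2}$ converge smoothly on compact sets to the cylinder $r=\sqrt{2b}$ as $t\to T$.
\item If $u_0^s\in\cU$ is a smooth one-parameter family with $\partial_su_0^s>0$, then $u_0^s\in\cG$ for almost every $s$.
\item $\cG$ contains every graph with $\Hp\ge0$.
\item For $u_0$ in a dense $G_\delta$ subset of $\cG$, the pinching set is a single point.
\end{enumerate}
\end{teor}

Here $N$ points towards the axis, and type I has the meaning given in \cite{MV}:

\begin{defi}
A $\psi$MCF on $[0,T[$ is of \emph{type I} if $(T-t)\big(|A|^2+\frac1b\langle\ona\psi,N\rangle^2\big)$ is bounded.
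\end{defi}

When $b=m$ is an integer and $\chi=0$, equation \eqref{pde} is the MCF of $\{|y|=u(x,t)\}\subset S\times\re^{m+1}$. The quantity maximized in \eqref{half} is then the squared norm of its second fundamental form. This gives

\begin{coro}\label{cor}
Let $n,m\ge1$, and let $S$ be a closed connected Riemannian $n$-manifold. For an open and dense set of positive functions $u_0$, the MCF of $\{|y|=u_0(x)\}\subset S\times\re^{m+1}$ is of type I at its first singular time, and all its tangent flows at singular points are cylinders $\re^n\times S^m$ of multiplicity one. For generic $u_0$ there is only one singular point at that time.
\end{coro}

Taking for $S$ a flat torus, one obtains periodic hypersurfaces of $\re^{n+m+1}$. The result includes the dimensions in which singular area-minimizing cones exist.

\begin{nota}[On the scope of the result]
Genericity is understood within the class of graphs, and only the first singular time is considered. We do not prove Huisken's conjecture for arbitrary closed hypersurfaces. The product structure in \eqref{setting} is used to preserve graphs, and we do not treat the warped metrics allowed for curves in \cite{MV}. When $b\notin\mathbb N$ the flow is not the quotient of a rotationally symmetric MCF, and the proof makes no use of such a relation.
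\end{nota}

The proof does not use a monotonicity formula, weak solutions or a classification of shrinkers. In \cite{Hu90,MV} the curvature is compared with $\Hp$. In section \ref{VF} we compare it instead with the variation field of an increasing family $u^s$, which will give $\partial_s(u^s)^2\ge c>0$. The singular time $T(s)$ is monotone, hence differentiable almost everywhere, and at a point of differentiability it follows that $u^2\ge c\,(T-t)$. In section \ref{TI} we show that this bound on the height implies type I estimates, and that it makes quotients of solutions of the linearized flow continuous up to the singular time. Section \ref{BU} determines the blow-ups of flows which are mean convex near the axis. In section \ref{GEN} we use the continuity of the quotients to prove that almost every $u^s$ is such a flow. Section \ref{ONE} proves point 4.

Several ingredients come from earlier work. One-sided perturbations are the basis of \cite{CCMS}. The use of the differentiability of a monotone function is Struwe's trick \cite{Str}. Ordered families and their blow-up times were used for the semilinear heat equation in \cite{BC,MM}; the second paper proves generic type I behaviour for radial solutions. Positive solutions of the linearized flow replace $H$ in \cite{Sm98}. The gradient estimates adapt \cite{Ko,ES,EH}, and the iteration in Lemma \ref{ratio} resembles the proof of Harris' ergodic theorem. The convexity argument follows \cite{Ha,Wh}, and the use of backward uniqueness follows \cite{HV,SX}.

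\section{Variation formulae for the $\psi$MCF of a graph}\label{VF}

\subsection{On the setting of Theorem \ref{main}}

Fix $r_1<r_0$ with $u_0\le r_1$. By the maximum principle $u\le r_1$ for all times, and $T\le r_1/\inf_{]0,r_1]}\psi'$. Constants are allowed to depend on $S$, $\psi$ and $r_1$.

Let $\iota$ be an isometric embedding of $S$ in a Euclidean space, and put $\delta_x(y)=|\iota(x)-\iota(y)|^2$. This function is comparable to the squared distance from $x$, and
$$|D\delta_x|^2\le4\delta_x,\qquad |D^2\delta_x|\le C .$$

The linearization of \eqref{pde} is
\begin{equation}\label{lin}
q_t=\cP q:=a^{ij}D_{ij}q+B^iD_iq-\psi''(u)q,\qquad B^i=\frac{\partial a^{jk}}{\partial(D_iu)}D_{jk}u .
\end{equation}
It is solved by $u_t$, and by $\partial_su^s$ for any smooth family of solutions.

Besides maximum principles and smooth dependence on initial data, we use three standard facts (see \cite{Li} for the first two).
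\begin{itemize}
\item \emph{Interior estimates.} Suppose that on a parabolic cylinder a solution of \eqref{pde} has bounded gradient and lies between two positive constants. Then all its derivatives are bounded on a smaller cylinder, and also up to the initial time if the initial derivatives are bounded. The linear Schauder estimates are used in the same way.
\item \emph{The Harnack inequality of Krylov and Safonov.} Let $p\ge0$ solve a uniformly parabolic linear equation with bounded coefficients on a parabolic cylinder. Then its values at an interior time are bounded by a constant times its values at a fixed later time, on a smaller ball.
\item \emph{Backward uniqueness} \cite{LM}. A solution of a linear parabolic equation with smooth coefficients on $S\times[t_1,t_2]$ which vanishes at time $t_2$ vanishes identically.
\end{itemize}

\subsection{The variation formulae}

Let $\nabla$ be the connection of $M_t$, let $\Delta_\psi=\Delta+\nabla_{\nabla\psi}$, and let $\Box=\partial_t-\Delta_\psi$. Here $\partial_t$ follows the normal motion \eqref{flow}, and acts on tensors in evolving orthonormal frames. Put
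$$\nu=-\langle N,\partial_r\rangle=\frac1{\sqrt{1+|Du|^2}},\qquad \sigma=\frac\nu r,\qquad P=|A|^2+\overline{Ric}(N,N)-\psi''\nu^2 .$$
Then $h=-\nu D^2u$ and $\Hp=H+\psi'\nu=-\nu u_t$. Since $\partial_r$ is parallel,
\begin{equation}\label{basic}
\nabla\nu=A\nabla r,\qquad \nabla^2r=-\nu h,\qquad |\nabla r|^2=1-\nu^2 .
\end{equation}
For a function $f$ on $\oM$ one has $\Box f=-\tr_{M_t}\ona^2f-\langle\ona\psi,\ona f\rangle$. In particular $\Box r=-\psi'$ and $|\Box\delta_x|\le C$.

\begin{lema}\label{var}
If $q$ solves \eqref{lin}, then $\Box(\nu q)=P\nu q$. In particular $\Box\Hp=P\Hp$. Moreover
\begin{align}
(\Box-P)\nu&=\psi''\nu,\label{vnu}\\
(\Box-P)\sigma&=\frac2{r^2}\big(h(\nabla r,\nabla r)-\sigma|\nabla r|^2\big)+O(\sigma),\label{vsig}\\
(\Box-P)h&=\frac b{r^2}\big(2\sigma\,dr\otimes dr-dr\otimes h(\nabla r,\cdot)-h(\nabla r,\cdot)\otimes dr\big)+O(1+|A|+\sigma).\label{vh}
\end{align}
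The $O$ terms vanish when the axis is flat and $\chi=0$.
\end{lema}

\begin{proof}
The linearization of \eqref{flow} on normal variations is $\Box-P$, and a vertical variation $q$ has normal component $-\nu q$. Hence $(\Box-P)(\nu q)=\nu(q_t-\cP q)$ for every function $q$. This proves the first assertion, and $q=1$ gives \eqref{vnu}.

Formula \eqref{vsig} follows from \eqref{basic}, \eqref{vnu} and
$$\Box\frac1r=\frac{\psi'}{r^2}-\frac{2|\nabla r|^2}{r^3},\qquad \psi''+\frac{\psi'}r=\chi''+\frac{\chi'}r=O(1).$$

For \eqref{vh}, we start from the variation of $h$ and Simons' identity (cf. \cite{Hu86}):
$$\partial_th=\nabla^2\Hp+\Hp h^2+O(|\Hp|),\qquad \nabla^2H=\Delta h+|A|^2h-Hh^2+O(1+|A|).$$
By \eqref{basic} and the Codazzi equation, $\nabla^2\nu=\nabla_{\nabla r}h-\nu h^2+O(\nu)$. The error is $O(\nu)$ because $\nabla r=\partial_r+\nu N$ and the curvature tensor of $\oM$ vanishes on $\partial_r$. Therefore
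$$\nabla^2(\psi'\nu)=\nabla_{\nabla\psi}h-\psi'\nu h^2-\psi''\nu^2h+\psi'''\nu\,dr\otimes dr+\psi''(dr\otimes d\nu+d\nu\otimes dr)+O(\sigma).$$
When these formulae are added, the terms in $h^2$ cancel. It remains to use $\psi''=-b/r^2+O(1)$ and $\psi'''=2b/r^3+O(1)$.
\end{proof}

\begin{prop}\label{quot}
The function $\Lambda=(1+|A|^2+b\sigma^2)^{1/2}$ satisfies $\Box\Lambda\le(P+C)\Lambda$. Consequently, if $\phi>0$ and $\Box\phi=P\phi$ on a compact space-time cylinder, then $e^{-Ct}\Lambda/\phi$ attains its maximum on the parabolic boundary.
\end{prop}

\begin{proof}
By \eqref{vsig} and \eqref{vh},
$$\tfrac12\Box\Lambda^2=P(\Lambda^2-1)-|\nabla A|^2-b|\nabla\sigma|^2-\frac{2b}{r^2}|A\nabla r-\sigma\nabla r|^2+O(\Lambda^2).$$
The inequality follows, since $|\nabla\Lambda|^2\le|\nabla A|^2+b|\nabla\sigma|^2$ and $P\ge-C$. The last assertion is the maximum principle for the quotient.
\end{proof}

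By \eqref{vnu}, the function $v=1/\nu$ satisfies
\begin{equation}\label{vv}
\Box v\le\frac C{r^2}\,v-2\frac{|\nabla v|^2}v .
\end{equation}
So the gradient stays bounded, and the solution can be continued, as long as $u$ has a positive lower bound. Also, by \eqref{pde},
\begin{equation}\label{square}
\big|(u^2)_t-a^{ij}D_{ij}(u^2)\big|=2a^{ij}D_iuD_ju+2u\psi'(u)\le C .
\end{equation}
Thus $\min u^2$ decreases at a bounded rate, and
\begin{equation}\label{minu}
\min u(\cdot,t)^2\le C(T-t).
\end{equation}
In particular $T$ is the time at which the graph reaches the axis. By the comparison principle, \emph{$T$ is a nondecreasing function of $u_0$}.

\begin{lema}\label{time}
If $|Du(\cdot,t_0)|\le L$ and $0<\eps<1$, then for $t\ge t_0$
$$|u(x,t)^2-u(x,t_0)^2|\le\eps\,u(x,t_0)^2+C(L,\eps)(t-t_0).$$
\end{lema}

\begin{proof}
We have $|u(y,t_0)^2-u(x,t_0)^2|\le\eps u(x,t_0)^2+C(L,\eps)\delta_x(y)$. By \eqref{square} and $0\le a^{ij}\le g^{ij}$, adding a large multiple of $t-t_0$ to the right side gives upper and lower barriers for $u^2-u(x,t_0)^2$.
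\end{proof}

\section{Type I estimates from a lower bound on the height}\label{TI}

In this section $u$ solves \eqref{pde} on a time interval $J$ starting at $0$. From Proposition \ref{est} on, we assume that $J\subset[0,T_*[$ and
\begin{equation}\label{height}
u(x,t)^2\ge c_0(T_*-t)\qquad\text{on }S\times J .
\end{equation}
The constants may then depend on $c_0$, on positive upper and lower bounds for $T_*$, and on bounds for the derivatives of the initial data. They do not depend on the endpoint of $J$.

\subsection{Estimates for the gradient and the curvature}

We shall rescale parabolically by factors $1/\rho$ with $\rho\le r_1$. This preserves \eqref{vv}, the bound $|\psi'|\le C/r$, and the bounds for $\delta_x$ (which is replaced by $\delta_x/\rho^2$).

\begin{lema}\label{local}
There are $\theta,C>0$, independent of the solution, with the following property. If $u(x_0,t_0)=\rho$ and $\max\{0,t_0-\theta\rho^2\}\le t_1\le t_0$, then
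$$v(x_0,t_0)\le C\sup\{v(x,t_1);\ u(x,t_1)\le2\rho\}.$$
\end{lema}

\begin{proof}
Rescale so that $\rho=1$, and let $\xi=\frac1{16}-(r-1)^2-\delta_{x_0}-C_1(t-t_1)$ for $t\ge t_1$. Where $\xi>0$ one has $3/4<r<5/4$. So we can choose $C_1$ such that $\Box\xi\le0$ there. At a positive spatial maximum of $\xi v$ one has $\nabla\xi=-\xi\nabla v/v$, and \eqref{vv} gives $\Box(\xi v)\le C\xi v$. Hence $\max\xi_+v$ grows at most exponentially. With $\theta=1/(32C_1)$ we have $\xi\ge1/32$ at $(x_0,t_0)$, and the lemma follows.
\end{proof}

\begin{prop}\label{est}
Under \eqref{height},
\begin{equation}\label{derivs}
|Du|\le C,\qquad |\partial_t^jD^ku|\le C_{jk}\,u^{1-k-2j}\le C_{jk}'\,(T_*-t)^{(1-k-2j)/2}\quad(j+k\ge1).
\end{equation}
\end{prop}

\begin{proof}
Fix $(x_0,t_0)$, rescale so that $u(x_0,t_0)=1$, and put $t_1=t_0-\theta$. If $t_1\le0$, Lemma \ref{local} bounds $v(x_0,t_0)$ by the initial gradient. Otherwise, by the same lemma, it suffices to bound $v(x_1,t_1)$ when $u(x_1,t_1)\le2$. The gain is that $r^2\ge c_0\theta$ at all times $t\le t_1$.

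On $\max\{0,t_1-1\}\le t\le t_1$ consider
$$\xi=1+t-t_1-\delta_{x_1}-\frac r4,\qquad \eta=e^{K\xi}-1 .$$
Then $\xi\le1$, $\xi\ge1/2$ at $(x_1,t_1)$, and $\xi<0$ at time $t_1-1$. Where $\xi>0$ we have $|D\delta_{x_1}|\le2$, $|\Box\xi|\le C$ and $r^{-2}\le C$.

The maximum of $\eta v$ is positive. If it is attained at the initial time, it is bounded in terms of $K$. If not, \eqref{vv} gives at the maximum point
$$0\le\Box(\eta v)\le v\,(C\eta+\Box\eta)\le v\,e^{K\xi}\big(C+CK-K^2|\nabla\xi|^2\big).$$
We fix $K$ so large that this forces $|\nabla\xi|<1/8$. The unit vector $\nabla r/|\nabla r|$ has horizontal part of length $\nu$. Therefore
$$|\nabla\xi|\ge\tfrac14\sqrt{1-\nu^2}-2\nu,$$
which exceeds $1/8$ if $\nu\le1/20$. So $v\le20$ at the maximum point. In both cases $\eta v\le C$, which bounds $v(x_1,t_1)$. This proves $|Du|\le C$.

By this bound and Lemma \ref{time}, $u$ is comparable to $u(x_0,t_0)$ on a backward parabolic cylinder of radius comparable to $u(x_0,t_0)$. The interior estimates, after rescaling, give \eqref{derivs}.
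\end{proof}

In particular, \emph{a flow with $u^2\ge c_0(T-t)$ is of type I}. When \eqref{height} holds with $J=[0,T[$, Lemma \ref{time} also shows that $u$ extends continuously to $S\times[0,T]$. Then $Z$ is the zero set of $u(\cdot,T)$, a nonempty compact set.

\subsection{Quotients of solutions of the linearized flow}

We write $Q_\rho(x)=\{\delta_x\le\rho^2\}\times\big(J\cap[T_*-\rho^2,T_*[\,\big)$.

\begin{lema}\label{ratio}
Assume \eqref{height}, and let $p>0$ be a smooth solution of \eqref{lin}. There are $C,\gamma>0$, depending also on the $C^3$ norm of $\ln p(\cdot,0)$, such that the following hold for $0<\rho^2\le T_*$.
\begin{enumerate}
\item[(a)] If $q$ solves \eqref{lin} and $|q|\le Mp$ at $t=0$, then $\osc_{Q_\rho(x)}(q/p)\le CM\rho^\gamma$.
\item[(b)] If $q$ solves \eqref{lin} for $t\ge T_*-\rho^2$, and $q/p=\zeta$ at time $T_*-\rho^2$, then $|(q/p)(x,t)-\zeta(x)|\le C\rho\max|D\zeta|$.
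\end{enumerate}
\end{lema}

\begin{proof}
By \eqref{derivs}, $\cP$ is uniformly elliptic, $|B|\le C(T_*-t)^{-1/2}$ and $|\psi''(u)|\le C(T_*-t)^{-1}$. The derivatives of the coefficients satisfy the corresponding scale invariant bounds.

\emph{Step 1. We prove that}
\begin{equation}\label{logp}
|D\ln p|\le C(T_*-t)^{-1/2}.
\end{equation}
Fix $x$, and put $\theta_j=4^{-j}T_*$ and $t_j=T_*-\theta_j$. Only times belonging to $J$ are considered. On $[0,t_2]$ the coefficients are bounded, so $\ln p$ and its gradient are bounded. For $j\ge1$ and $R\ge1$, the Harnack inequality, applied along a chain of balls, gives
\begin{equation}\label{harn}
p(y,t_j)\le C_R\,p(x,t)\qquad\text{if }\delta_x(y)\le R\theta_j,\quad t_{j+1}\le t\le t_{j+2}.
\end{equation}

For an integer $m\ge1$ to be chosen, let
$$f_j=m^2+\frac{\delta_x}{\theta_j},\qquad N_j=\max_S\frac{p(\cdot,t_j)}{f_j^m}.$$
For $k\in\{0,m,m+1\}$ and $t\in[t_j,t_{j+2}]$,
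$$|\cP f_j^k|\le\frac C{\theta_j}\big(k^2f_j^{k-1}+kf_j^{k-1/2}+f_j^k\big)\le\frac{C'}{\theta_j}f_j^k ,$$
with $C'$ independent of $m$, because $f_j\ge m^2$. By the maximum principle, if $p(\cdot,t_j)$ is bounded by a nonnegative combination of $1$, $f_j^m$ and $f_j^{m+1}$, then on $[t_j,t_{j+2}]$ it is bounded by $C_0=e^{C'}$ times the same combination. We apply this to the two bounds
$$p(\cdot,t_j)\le N_jf_j^m,\qquad p(\cdot,t_j)\le C_R\,p(x,t_{j+1})+R^{-1}N_jf_j^{m+1}.$$
The second one follows from \eqref{harn} where $\delta_x\le R\theta_j$, and from the first one elsewhere.

Where $\delta_x\ge m^2\theta_j$ we have $f_j\le f_{j+1}/2$, and we use the first bound. Where $\delta_x\le m^2\theta_j$ we have $f_j\le2m^2$, and we use the second. This gives
$$N_{j+1}\le C_0C_R\,p(x,t_{j+1})+C_0\max\{2^{-m},R^{-1}(2m^2)^{m+1}\}\,N_j .$$
By \eqref{harn}, $p(x,t_j)\le C_1p(x,t_{j+1})$, with $C_1$ independent of $m$ and $R$. Choose $m$, and then $R$, so that the coefficient of $N_j$ is at most $1/(2C_1)$. The numbers $n_j=N_j/p(x,t_j)$ then satisfy $n_{j+1}\le C_0C_R+n_j/2$, so they are bounded.

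Now let $t\in[t_{j+1},t_{j+2}]$. On $\{\delta_x\le\theta_j\}\times[t_j,t]$ we have
$$p\le CN_j\le Cp(x,t_j)\le Cp(x,t).$$
The interior gradient estimate on this cylinder gives \eqref{logp}.

\emph{Step 2. Proof of (b).} The quotient $w=q/p$ solves
\begin{equation}\label{weq}
w_t=a^{ij}D_{ij}w+\widetilde B^iD_iw,\qquad \widetilde B^i=B^i+2a^{ij}D_j\ln p ,
\end{equation}
and $|\widetilde B|\le C(T_*-t)^{-1/2}$ by \eqref{logp}. For a large constant $C_2$, the function
$$z=\sqrt{\rho^2+\delta_x}+C_2\big(\rho-\sqrt{T_*-t}\,\big)$$
is a supersolution of \eqref{weq} for $t\ge T_*-\rho^2$. Indeed, $|Dz|\le1$ and $|D^2z|\le C/\rho\le C(T_*-t)^{-1/2}$. Moreover $z\ge\sqrt{\delta_x}$ everywhere, and $z\le C_3\rho$ on $Q_\rho(x)$. Comparing $\pm(w-\zeta(x))$ with $Cz\max|D\zeta|$ proves (b).

\emph{Step 3. Proof of (a).} By the maximum principle $|w|\le M$. Put $L=2C_3$. Let $\rho$ be small, with $Q_\rho(x)$ nonempty, and let $\omega$ be the oscillation of $w$ on $Q_{2L\rho}(x)$. Consider the two nonnegative solutions $\sup w-w$ and $w-\inf w$ of \eqref{weq} on this cylinder. One of them, say $Y$, satisfies $Y(x,T_*-2\rho^2)\ge\omega/2$.

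By the Harnack inequality, $Y\ge\kappa\omega$ on $\{\delta_x\le L^2\rho^2\}$ at time $T_*-\rho^2$, for a uniform $\kappa>0$. The subsolution $\kappa\omega\,(1-z/(L\rho))$ is nonpositive on $\{\delta_x=L^2\rho^2\}$, so it stays below $Y$ at all later times. Hence $Y\ge\kappa\omega/2$ on $Q_\rho(x)$, and
$$\osc_{Q_\rho(x)}w\le(1-\kappa/2)\osc_{Q_{2L\rho}(x)}w .$$
Iterating this inequality proves (a).
\end{proof}

\section{Convergence of the blow-ups (the proof of points 1 and 3 in Theorem \ref{main})}\label{BU}

We now define the set in Theorem \ref{main}. It consists of the flows which are uniformly mean convex near the axis.

\begin{defi}\label{good}
We say that $u_0\in\cG$ if there are $a,C_*>0$ such that
\begin{equation}\label{pinch}
\Lambda\le C_*\Hp\qquad\text{at all points }(x,t)\in S\times[0,T[\text{ with }u(x,t)\le a .
\end{equation}
\end{defi}

\begin{proof}[Proof of point 3]
At a maximum of $u_0$ one has $\Hp\ge\psi'>0$. So if $\Hp\ge0$ initially, the strong maximum principle gives $\Hp>0$ for $t>0$. By Proposition \ref{quot}, $\Lambda/\Hp$ is bounded for $t\ge T/2$. Then \eqref{pinch} holds for any $a<\min_{t\le T/2}u$.
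\end{proof}

Since $\Lambda\ge\sqrt b\,\nu/u$ and $\Hp=-\nu u_t$, inequality \eqref{pinch} implies
\begin{equation}\label{speed}
-u\,u_t\ge\sqrt b/C_*\qquad\text{where }u\le a .
\end{equation}
Once $u(x,t)\le a$, the function $u(x,\cdot)^2$ decreases at least at the rate $2\sqrt b/C_*$, and it stays positive until $T$. Therefore
\begin{equation}\label{goodheight}
u^2\ge c_0(T-t),\qquad c_0=\min\{2\sqrt b/C_*,\ a^2/T\},
\end{equation}
and all of section \ref{TI} applies with $T_*=T$.

\begin{prop}\label{cyl}
If $u_0\in\cG$, then \eqref{ode} holds.
\end{prop}

\begin{proof}
Take any sequence with $\rho_j=u(x_j,t_j)\to0$. Identify $T_{x_j}S$ with $\re^n$, and let
$$u_j(y,t)=\rho_j^{-1}\,u\big(\exp_{x_j}(\rho_jy),\,t_j+\rho_j^2t\big),\qquad t\le0 .$$
Then $u_j^2\ge c_0|t|$ and $u_j(0,0)=1$. By Lemma \ref{time} and Proposition \ref{est}, a subsequence converges smoothly on compact subsets of $\re^n\times\,]-\infty,0[$, and on a backward neighbourhood of $(0,0)$. The limit $U>0$ solves \eqref{pde} for the flat axis $\re^n$ and the density $b\ln r$. By \eqref{pinch} it has $\Hp>0$.

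Let $\lambda$ be the least eigenvalue of $A$, and let $\mu=\liminf_{u\to0}\lambda/\Hp$. This number is finite by \eqref{pinch}. Every limit $U$ satisfies $\lambda\ge\mu\Hp$. We claim that $\mu\ge0$.

Suppose that $\mu<0$, and choose the sequence so that $\lambda=\mu\Hp$ at $(0,0)$ in the limit. With $g_t$ the induced metric, the tensor $Q=h-\mu\Hp g_t$ is nonnegative, and it has a null vector at $(0,0)$. By Lemma \ref{var},
\begin{equation}\label{Qeq}
(\Box-P)Q=\frac{2b}{r^2}(\sigma-\mu\Hp)\,dr\otimes dr-\frac b{r^2}\big(dr\otimes Q(\nabla r,\cdot)+Q(\nabla r,\cdot)\otimes dr\big),
\end{equation}
and $\sigma-\mu\Hp>0$. Extending an eigenvector by parallel transport, we see that the least eigenvalue $\lambda_Q\ge0$ of $Q$ satisfies $\Box\lambda_Q\ge-C\lambda_Q$ near $(0,0)$, in the viscosity sense. By the strong maximum principle, which holds for viscosity supersolutions \cite{DL}, $\lambda_Q$ vanishes on a backward neighbourhood of $(0,0)$.

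Pass to an open subset where $Q$ has constant rank, and let $e$ be any smooth local unit section of $\ker Q$. Differentiating $Q(e,\cdot)=0$ and using \eqref{Qeq}, we obtain
$$-2\sum_iQ(\nabla_ie,\nabla_ie)=(\Box Q)(e,e)=\frac{2b}{r^2}(\sigma-\mu\Hp)\,dr(e)^2 .$$
The two ends have opposite signs, so both vanish. Thus $\ker Q\subset\ker dr$ and $\nabla_ee\in\ker Q$. By \eqref{basic},
$$0=e\big(dr(e)\big)=\nabla^2r(e,e)+dr(\nabla_ee)=-\nu\,h(e,e)=-\nu\mu\Hp>0 .$$
This contradiction proves the claim.

Hence every limit has $h\ge0$, that is, $U(\cdot,t)$ is concave for $t<0$. A positive concave function on $\re^n$ is constant. So $DU=0$, $D^2U=0$ and $UU_t=-b$ at $(0,0)$. Since the sequence was arbitrary, \eqref{ode} follows.
\end{proof}

\begin{proof}[Proof of point 1]
By \eqref{ode}, as $u(x,t)\to0$,
$$|A|^2+\frac1b\langle\ona\psi,N\rangle^2=\frac{b+o(1)}{u^2},\qquad u(x,t)^2=u(x,T)^2+(2b+o(1))(T-t).$$
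Where $u$ is bounded from below, the curvature is bounded by \eqref{derivs}. Since $Z\ne\emptyset$, this proves \eqref{half}.

Let $x_0\in Z$. Then $u(x_0,t)/\sqrt{T-t}\to\sqrt{2b}$. On the sets $\{\delta_{x_0}\le R(T-t)\}$ we have $u\to0$, and hence $Du\to0$. So the rescaled graphs converge to the constant $\sqrt{2b}$ on compact sets, and the convergence is smooth by \eqref{derivs}.
\end{proof}

\section{Genericity of type I singularities (the proof of point 2, openness and density)}\label{GEN}

\subsection{Increasing families}

Let $u^s$ be the solutions starting from a family as in point 2, with singular times $T(s)$. We may restrict $s$ to a compact interval. The function $T(s)$ is nondecreasing, hence differentiable almost everywhere. So point 2 is a consequence of the following

\begin{teor}\label{key}
Let $s$ be an interior value of the parameter. Suppose that there is $K>0$ such that $T(s-\tau)\ge T(s)-K\tau$ for all small $\tau>0$. Then $u_0^s\in\cG$.
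\end{teor}

\begin{proof}
\emph{Step 1. The bound on the height.} The function $p=\partial_su$ is a positive solution of \eqref{lin}. By Lemma \ref{var} and Proposition \ref{quot},
\begin{equation}\label{Lp}
\Lambda\le C\nu p
\end{equation}
for all members of the family and throughout their intervals of existence. Since $\Lambda\ge\sqrt b\,\nu/u$, there is $c>0$ such that
\begin{equation}\label{sep}
\partial_s(u^2)\ge c .
\end{equation}

Write $T=T(s)$. Enlarging $K$, we may assume that $T(s-\tau)\ge T-K\tau$ for $0\le\tau\le T/K$. Consider the wedge
$$W=\{(\tau,t);\ 0\le t<T,\ 0\le2K\tau\le T-t\}.$$
For $(\tau,t)\in W$, put $\tau'=3(T-t)/(4K)$. Then $T(s-\tau')>t$, so all the solutions with parameter between $s-\tau'$ and $s$ exist at time $t$. Integrating \eqref{sep},
$$u^{s-\tau}(x,t)^2\ge c\,(\tau'-\tau)\ge\frac c{4K}(T-t).$$
Thus each $u^{s-\tau}$, restricted to the times with $(\tau,t)\in W$, satisfies \eqref{height} with $T_*=T$. The constants are independent of $\tau$.

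\emph{Step 2. Mean convexity at the pinching set.} Let $w^\tau$ be the quotient $-u_t/p$ for the solution $u^{s-\tau}$. By Lemma \ref{ratio}(a), $w^0$ extends continuously to $S\times[0,T]$. We claim that
\begin{equation}\label{claim}
w^0(x_0,T)\ge\frac1{2K}\qquad\text{for every }x_0\in Z .
\end{equation}

Suppose instead that $w^0(x_0,T)+3\eps<1/(2K)$ for some $x_0\in Z$ and $\eps>0$. By Lemma \ref{ratio}(a), we can fix $\rho$ so that each $w^\tau(x_0,\cdot)$ oscillates by less than $\eps$ over the times $t\ge T-\rho^2$ with $(\tau,t)\in W$. By continuous dependence at the fixed time $T-\rho^2$, there is $\tau_0>0$ with $2K\tau_0<\rho^2/2$ and
$$|w^\tau-w^0|(x_0,T-\rho^2)<\eps\qquad\text{for }0\le\tau\le\tau_0 .$$
It follows that $w^\tau(x_0,t)<1/(2K)$ whenever $(\tau,t)\in W$, $\tau\le\tau_0$ and $t\ge T-\rho^2$.

For $t_1\in\,]T-\rho^2/2,T[$, the segment $\tau\mapsto(\tau,t_1-2K\tau)$, $0\le\tau\le\tau_0$, lies in this region. Along it,
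$$\frac d{d\tau}u^{s-\tau}(x_0,t_1-2K\tau)=-p-2Ku_t=p\,(2Kw^\tau-1)<0 .$$
Hence $u^{s-\tau_0}(x_0,t_1-2K\tau_0)\le u^s(x_0,t_1)$. As $t_1\to T$, the right side tends to $0$. The left side has a positive limit, because $T-2K\tau_0<T(s-\tau_0)$. This contradiction proves \eqref{claim}.

\emph{Step 3.} Both $u^s$ and $w^0$ are continuous on $S\times[0,T]$, and $u^s$ vanishes exactly on $Z\times\{T\}$. So there is $a>0$ such that $w^0\ge1/(4K)$ where $u^s\le a$. At these points, by \eqref{Lp},
$$\Hp=w^0\,\nu p\ge\frac\Lambda{4KC}.$$
This is \eqref{pinch}.
\end{proof}

Applying point 2 to the family $u_0+s$ shows that $\cG$ is dense.

\subsection{Openness}

\begin{prop}\label{open}
The set $\cG$ is open, and $T$ is continuous on $\cG$. The constants in \eqref{pinch} can be chosen locally uniformly.
\end{prop}

\begin{proof}
Let $u_0\in\cG$ satisfy \eqref{pinch}. Take $t_0<T$ close to $T$, and put $\Omega=\{x;\ u(x,t_0)<a/2\}$. Let $\tilde u$ be a solution whose initial datum is close to $u_0$, and mark its associated quantities with a tilde. If the data are close enough, depending on $t_0$, then $\tilde T>t_0$ and:
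\begin{itemize}
\item $\tilde\Lambda\le2C_*\tilde\Hp$ at the points with $t\le t_0$ and $\tilde u\le3a/4$, which include $\overline\Omega\times\{t_0\}$;
\item $\min\tilde u(\cdot,t_0)^2\le C(T-t_0)$, by \eqref{minu};
\item $|D\tilde u(\cdot,t_0)|\le C$, and the derivatives of $\tilde u(\cdot,t_0)$ up to order six are bounded by $C$ on $\{\tilde u(\cdot,t_0)\ge a/8\}$, by \eqref{derivs}.
\end{itemize}
These constants, and those below, do not depend on $t_0$.

By Lemmas \ref{time} and \ref{local}, there is $\theta_1>0$, independent of $t_0$, with the following property. For $t_0\le t<\min\{\tilde T,t_0+\theta_1\}$, one has $\tilde u\ge a/4$ outside $\Omega$, and on a neighbourhood of $\partial\Omega$ of fixed size $\tilde u$ is bounded from below and has bounded gradient. The interior estimates then bound the time derivatives of $\tilde\Lambda$ and $\tilde\Hp$ on $\partial\Omega$. Since $\tilde\Lambda\ge1$, we may decrease $\theta_1$ so that $\tilde\Lambda\le3C_*\tilde\Hp$ on $\partial\Omega$ during this interval.

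By the maximum principle $\tilde\Hp>0$ in $\Omega$ during the same interval, and Proposition \ref{quot} gives $\tilde\Lambda\le C\tilde\Hp$ there. As in \eqref{speed}, it follows that $-\tilde u\tilde u_t\ge c>0$ in $\Omega$. The minimum of $\tilde u(\cdot,t_0)$ is attained in $\Omega$. So $\tilde u$ reaches zero no later than $t_0+C(T-t_0)$, provided that $C(T-t_0)<\theta_1$. We choose $t_0$ so that this holds. Then
$$t_0<\tilde T\le t_0+C(T-t_0)<t_0+\theta_1 ,$$
and $\tilde u$ satisfies \eqref{pinch} with $a/5$ in place of $a$ and a uniform constant. Letting $t_0\to T$ proves the continuity of $T$.
\end{proof}

\section{Pinching at a single point (the proof of point 4 in Theorem \ref{main})}\label{ONE}

For $u_0\in\cG$ and $f\in C^\infty(S)$, let $p_f$ be the solution of \eqref{lin} with initial value $f$. When $f>0$, put
$$w_f=-\frac{u_t}{p_f},\qquad \ell_f(u_0,x)=\lim_{t\to T}w_f(x,t).$$
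By Proposition \ref{open} and \eqref{goodheight}, the estimates of section \ref{TI} hold with $T_*=T$, locally uniformly in $u_0\in\cG$. We combine Lemma \ref{ratio}(a) with the continuity of $T$ and with continuous dependence before the singular time. It follows that $w_f$ is jointly continuous in $(u_0,x,t)$ up to $t=T(u_0)$. By Lemma \ref{time}, the same is true of $u$. In particular $Z$ is upper semicontinuous in $u_0$.

\begin{lema}\label{diff}
Let $u_0\in\cG$ and $f>0$. If $T(s)=T(u_0+sf)$ has a finite derivative $\kappa$ at $s=0$, then $\kappa\,\ell_f=1$ on $Z$.
\end{lema}

\begin{proof}
Let $x_0\in Z$ and $\ell=\ell_f(u_0,x_0)$, and suppose that $\kappa\ell\ne1$. Choose $\epsilon=\pm1$ with $\epsilon(1-\kappa\ell)<0$. Then choose $\kappa'$ so close to $\kappa$ that $\epsilon(1-\kappa'\ell)<0$, and with $\epsilon\kappa'<\epsilon\kappa$. For small $s$ of sign $\epsilon$, we have $T(0)+\kappa's<T(s)$.

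Let $u^s$ start from $u_0+sf$. For $t_1<T(0)$ and such $s$,
$$\frac d{ds}u^s(x_0,t_1+\kappa's)=p_f\,(1-\kappa'w_f).$$
By joint continuity, there is $s_0$ of sign $\epsilon$ such that this derivative has sign $-\epsilon$ between $0$ and $s_0$, for all $t_1$ close to $T(0)$. Hence $u^{s_0}(x_0,t_1+\kappa's_0)\le u^0(x_0,t_1)$. Letting $t_1\to T(0)$ contradicts $T(0)+\kappa's_0<T(s_0)$.
\end{proof}

\begin{proof}[Proof of point 4]
For $f>0$ and $j\ge1$, let
$$\mathcal O_{f,j}=\Big\{u_0\in\cG;\ \ell_f>0\text{ on }Z,\quad \max_Z\ell_f<\big(1+\tfrac1j\big)\min_Z\ell_f\Big\}.$$
This set is open by the continuity properties above. It is dense by Lemma \ref{diff}, since $T(u_0+sf)$ is monotone in $s$. Let $\mathcal F$ be a countable family of positive smooth functions which contains $1$ and is uniformly dense among them. By Baire's theorem, the intersection of the sets $\mathcal O_{f,j}$, for $f\in\mathcal F$ and $j\ge1$, is a dense $G_\delta$ set.

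Let $u_0$ belong to this intersection. For $f\in\mathcal F$, the limit of $p_f/p_1$ as $t\to T$ is $\ell_1/\ell_f$, which is constant on $Z$. By linearity and the bound $|p_f/p_1|\le\max|f|$, we conclude that
\begin{equation}\label{const}
\lim_{t\to T}\frac{p_f}{p_1}\quad\text{is constant on }Z\text{ for every }f\in C^\infty(S).
\end{equation}

Suppose that $Z$ contains two points $x_1\ne x_2$. Take a smooth function $\zeta$ with $\zeta(x_1)=0$ and $\zeta(x_2)=1$. Let $q$ solve \eqref{lin} with $q=\zeta p_1$ at time $t_0=T-\rho^2$. By Lemma \ref{ratio}(b), if $\rho$ is small, then for all $t\ge t_0$
$$\frac q{p_1}(x_1,t)\le\frac14,\qquad \frac q{p_1}(x_2,t)\ge\frac34 .$$

The functions $p_f(\cdot,t_0)$ are dense in $C^0(S)$. Indeed, let a signed measure annihilate all of them. The solution of the adjoint equation with this measure as final value is smooth for $t<t_0$ and vanishes at $t=0$. By backward uniqueness it vanishes identically, so the measure is zero.

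We can therefore choose $f$ with $|p_f-q|\le p_1/8$ at time $t_0$. By the maximum principle this inequality persists for $t\ge t_0$. Then the limits of $p_f/p_1$ at $x_1$ and $x_2$ differ by at least $1/4$, contrary to \eqref{const}. So $Z$ is a single point.
\end{proof}

This completes the proof of Theorem \ref{main}, and with it that of Corollary \ref{cor}.

\end{document}
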